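\documentclass[reqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\def\phi{\varphi}
\DeclareMathOperator{\arcosh}{arcosh}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\CC}{\mathcal C}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\WW}{\mathcal W}
\newcommand{\cc}{\mathbf c}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{Positive convolutions and sharp limit theorems for random walks
associated with hypergeometric functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
R\"osler constructed convolutions $*_p$ on the Weyl chamber of type $B_q$ for
real $p\ge 2q-1$ whose characters are Heckman-Opdam hypergeometric functions.
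Voit proved a strong law of large numbers and a central limit theorem for the
associated random walks. We show that positive convolutions exist for all real
$p>2q-2$; in rank two this is every $p>q$. We then prove, for every irreducible
root system and all positive multiplicities, that each random walk associated
with the hypergeometric functions can be coupled with a sum of i.i.d.~vectors
such that the difference converges almost surely at an exponential rate. No
moment condition is needed. This yields necessary and sufficient conditions for
the limit theorems, as well as strong invariance principles. Under third
moments, the error in the central limit theorem over convex sets is of exact
order $n^{-1/2}$ for every nondegenerate step distribution.
\end{abstract}

\section{Introduction}

The hypergeometric functions of Heckman and Opdam \cite{HS}, \cite{O} extend the
spherical functions of noncompact symmetric spaces to arbitrary root
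multiplicities. Let $\mathbb F=\mathbb R,\mathbb C,\mathbb H$ and
$d:=\dim_{\mathbb R}\mathbb F$. The Grassmannians over $\mathbb F$ of rank $q$
with dimension parameter $p>q$ lead to the root system
$$2\cdot BC_q=\{\pm2e_i,\ \pm4e_i,\ \pm2e_i\pm2e_j\ (i<j)\}
\quad\text{with}\quad k_p=(d(p-q)/2,\ (d-1)/2,\ d/2)$$
and to the chamber $C_q^B:=\{t\in\mathbb R^q:\ t_1\ge\dots\ge t_q\ge0\}$.
R\"osler \cite{R2} continued their product formula to real $p\ge2q-1$ and
obtained commutative hypergroups $(C_q^B,*_p)$ in the sense of \cite{J},
\cite{BH}. For random walks $(S_n)$ on these hypergroups with $p>2q-1$, and for
$GL(q,\mathbb F)$, Voit \cite{V2} proved that $S_n/n$ converges a.s.~under first
moments, and that $S_n$ is asymptotically normal under second moments. He
mentions, without proof, a rate $O(n^{-1/3})$ in type $A$. Limit theorems with
$p\to\infty$ were added by Artykov and Voit \cite{AV}.

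In this paper we enlarge the range of $p$ and sharpen the conclusions.

R\"osler's formula involves a beta measure on a matrix ball, which ceases to be
a measure at $p=2q-1$. We show that the convolution nevertheless remains
positive for all $p>2q-2$. To our knowledge, no positive product formula was
known for non-integer $p<2q-1$ and $q\ge2$; the further multiplicities treated
in \cite{V1} also require $p\ge 2q-1$. For Bessel functions of Dunkl type,
positivity for all nonnegative multiplicities is listed as an open conjecture in
the survey \cite{RV}. Our result settles the three series above for $q=2$. For
$q\ge3$ we do not know whether positivity holds for non-integer $p\in\,]q,2q-2[$.

Our probabilistic results do not use any formula for the convolution. They hold
for all irreducible root systems and positive multiplicities, whenever the
random walk exists. We prove that $S_n$ is a sum of i.i.d.~vectors up to an
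a.s.~convergent error, and that the classical Berry-Esseen bounds hold without
loss.

For symmetric spaces, such a comparison is classical in principle: one compares
the Cartan and Iwasawa projections; see \cite{Vi}, \cite{BL}, \cite{BQ}. For the
logarithm of the norm of a product of random matrices, the optimal Berry-Esseen
bound was recently obtained in \cite{CSXZ}. For Brownian motion on real
hyperbolic spaces, Shiozawa \cite{Sh} found the rate and proved its sharpness in
dimension two and in odd dimensions. In the absence of a group we use the
positive Laplace representation of the hypergeometric functions, due in general
to McSwiggen and Sahi \cite{MS}, as an intertwining kernel in the spirit of
\cite{RP}. We need its behavior at infinity in total variation, and therefore
rederive it from a jump process on the Weyl group. For the rational Dunkl
kernel, a Feynman-Kac formula of this kind appears in \cite{JJLW}.

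Section 2 states the limit theorems for general root systems, and Section 3 the
results for type $BC$. Section 4 contains a lemma on $2\times2$ matrices, from
which the product formula is derived in Section 5. In Section 6 we study the
hypergeometric functions near the identity character, and in Section 7 we prove
the limit theorems.

\section{Dispersion and limit theorems for general root systems}

Let $R$ be an irreducible crystallographic root system, possibly non-reduced, in
a Euclidean space $\mathfrak a$ of dimension $q$. It need not span $\mathfrak a$.
Let $W$ be its Weyl group, $R_+$ a positive system, $\CC$ the closed chamber, and
$\QQ$ the convex cone generated by $R_+$. Fix a $W$-invariant multiplicity
$k>0$; roots of multiplicity zero are always discarded. Put
$$\rho:=\frac12\sum_{\alpha\in R_+}k_\alpha\alpha,\qquad
\alpha^\vee:=\frac{2\alpha}{|\alpha|^2},\qquad
h(x):=\min_{\alpha\in R_+}\ip\alpha x .$$
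Constants $C,c>0$ may change from line to line.

We recall from \cite{O} that for $\lambda\in\mathfrak a_{\mathbb C}$ there is a
unique analytic function $G_\lambda$ on $\mathfrak a$ with $G_\lambda(0)=1$ and
\begin{equation}\label{cherednik}
\partial_\xi G_\lambda(x)+\sum_{\alpha\in R_+}k_\alpha\ip\alpha\xi
\frac{G_\lambda(x)-G_\lambda(s_\alpha x)}{1-e^{-\ip\alpha x}}
=\ip{\lambda+\rho}\xi G_\lambda(x)\qquad(\xi\in\mathfrak a).
\end{equation}
The hypergeometric function $F_\lambda(x):=|W|^{-1}\sum_{w}G_\lambda(wx)$ is
$W$-invariant in $\lambda$, and $F_\rho\equiv1$. It is jointly analytic in
$(\lambda,k,x)$, and holomorphic in $k$ near $\{k\ge0\}$. By the Harish-Chandra
expansion \cite{HS}, for generic $\lambda$ and all $x$ in the open chamber,
\begin{equation}\label{c-function}
\lim_{r\to\infty}e^{-r\ip{\lambda-\rho}x}F_\lambda(rx)=\cc(\lambda):=
\mathrm{const}\cdot\prod_{\alpha\in R_+}
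\frac{\Gamma(\ip\lambda{\alpha^\vee}+k_{\alpha/2}/2)}
{\Gamma(\ip\lambda{\alpha^\vee}+k_{\alpha/2}/2+k_\alpha)},
\end{equation}
where $\cc(\rho)=1$, and $k_{\alpha/2}=0$ if $\alpha/2\notin R$. We prove in
Section 6:

\begin{proposition}\label{laplace}
There are probability measures $\eta$ and $\eta_x$ $(x\in\CC)$ on $\QQ$,
weakly continuous in $x$, with the following properties.
\begin{enumerate}
\item[\rm(1)] The image $\mu_x$ of $\eta_x$ under $y\mapsto x-y$ satisfies
$$F_{\rho+\lambda}(x)=\int e^{\ip\lambda z}\,d\mu_x(z)\qquad
(\lambda\in\mathfrak a_{\mathbb C}).$$
Its support is $W$-invariant, contains $x$, and lies in the convex hull of $Wx$.
\item[\rm(2)] $\sup_{x\in\CC}\int e^{\ip\rho y/2}\,d\eta_x(y)<\infty$.
\item[\rm(3)] $\|\eta_x-\eta\|\le Ce^{-ch(x)}$ in total variation, and
$\int e^{-i\ip\lambda y}d\eta(y)=\cc(\rho+i\lambda)$ for $\lambda\in\mathfrak a$.
\end{enumerate}
\end{proposition}

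The representation in (1) is that of \cite{MS}, and (2) also follows from the
estimates in \cite{NPP}. As $\ip\rho y\ge c|y|$ on $\QQ$, the measures $\eta_x$
and $\eta$ have uniformly exponential tails.

Let $\nu\in M^1(\CC)$ be a probability measure with $\nu(R^\perp)<1$. A
\emph{random walk with step law $\nu$} is a Markov chain $(S_n)_{n\ge0}$ on $\CC$
with $S_0=0$ whose transition kernel $P$ satisfies
\begin{equation}\label{walk}
\int_\CC F_{\rho+i\lambda}(y)\,P(x,dy)=F_{\rho+i\lambda}(x)
\int_\CC F_{\rho+i\lambda}\,d\nu\qquad(x\in\CC,\ \lambda\in\mathfrak a).
\end{equation}
Whenever there is a positive product formula, such a walk exists for each $\nu$,
with $P(x,\cdot)=\delta_x*\nu$. This covers all walks of \cite{V2}, apart from
the trivial ones on $R^\perp$. For arbitrary $R$ and $k$, examples are given by
the radial heat semigroup of \cite{Sch}, observed at the partial sums of any
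independent sequence of positive i.i.d.~times.

We put $\mu:=\int\mu_x\,d\nu(x)$ and denote by $Z_n=Y_1+\dots+Y_n$ a sum of
i.i.d.~vectors with law $\mu$. By Proposition \ref{laplace}(2), $\mu$ and $\nu$
have finite moments of the same orders. The mean $m(\nu)$ and the covariance
matrix $\Sigma^2(\nu)$ of $\mu$, if they exist, are the dispersion and the
modified covariance matrix of \cite{V2}, because the moment functions there are
the derivatives of $F_{\rho+\lambda}$ at $\lambda=0$.

We call $\nu$ \emph{nondegenerate} if $\mu$ is not carried by an affine
hyperplane. This is automatic if $R$ spans $\mathfrak a$. Indeed, the support of
$\mu$ then contains an orbit $Wx$ with $x\ne0$, which has barycenter $0$ and
spans $\mathfrak a$.

The next two theorems require no moments.

\begin{theorem}\label{coupling}
$(S_n)$ and $(Z_n)$ can be realized on one probability space such that
$S_n-Z_n$ converges a.s.~to an integrable random vector $U$, and
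$$E\Bigl(\sup_{j\ge n}|S_j-Z_j-U|\Bigr)\le Ce^{-cn}\qquad(n\ge0).$$
\end{theorem}

\begin{theorem}\label{convex}
If $\nu$ is nondegenerate, then for all $n\ge1$ and all convex Borel sets
$A\subset\mathfrak a$,
$$|P(S_n\in A)-P(Z_n\in A)|\le C/\sqrt n,$$
with $C$ independent of $n$ and $A$.
\end{theorem}

Theorem \ref{coupling} gives the limit theorems of \cite{V2} together with their
converses and refinements.

\begin{corollary}\label{limits}
\begin{enumerate}
\item[\rm(1)] Let $1\le r<2$. There is $a\in\mathfrak a$ with
$n^{-1/r}(S_n-na)\to0$ a.s.~if and only if $\nu$ has $r$-th moments. In this case
$a=m(\nu)$.
\item[\rm(2)] There are $a_n\in\mathfrak a$ such that $(S_n-a_n)/\sqrt n$ is tight
if and only if $\nu$ has second moments. In this case
$((S_{\lfloor nt\rfloor}-nt\,m(\nu))/\sqrt n)_{0\le t\le1}$ converges in law to a
Brownian motion $(B_t)$ with covariance $\Sigma^2(\nu)$, and the cluster set of
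$(S_n-n\,m(\nu))/\sqrt{2n\ln\ln n}$ is a.s.~the image of the closed unit ball
under $(\Sigma^2(\nu))^{1/2}$.
\item[\rm(3)] If $\nu$ has $r$-th moments with $r>2$, then on a suitable
probability space $S_n=n\,m(\nu)+B_n+o(n^{1/r})$ a.s.
\item[\rm(4)] For all $a_n\in\mathfrak a$ and $b_n\to\infty$, $(S_n-a_n)/b_n$
converges in law if and only if $(Z_n-a_n)/b_n$ does, and the limits agree.
\end{enumerate}
\end{corollary}

For nondegenerate $\nu$ with second moments we measure the error in the central
limit theorem by
$$d_n:=\sup_{A\text{ convex}}\Bigl|P\Bigl(\frac{S_n-n\,m(\nu)}{\sqrt n}\in A\Bigr)
-N(0,\Sigma^2(\nu))(A)\Bigr|.$$

\begin{theorem}\label{berry}
Let $\nu$ be nondegenerate.
\begin{enumerate}
\item[\rm(1)] If $\nu$ has moments of order $2+\delta$ with $0<\delta\le1$, then
$d_n\le Cn^{-\delta/2}$.
\item[\rm(2)] If $\nu$ has third moments, then
$0<\liminf\sqrt n\,d_n\le\limsup\sqrt n\,d_n<\infty$.
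\end{enumerate}
\end{theorem}

For sums of i.i.d.~vectors, the rate is better than $n^{-1/2}$ for special step
laws. By (2) this never happens on the chamber. The reason is the nonzero shift
$\int y\,d\eta(y)=-\nabla\ln\cc(\rho)$, which does not depend on $\nu$.

\section{Convolutions and limit theorems for root systems of type $BC$}

Let $R=2\cdot BC_q$, and write $F_\lambda^p$ for the hypergeometric function with
multiplicity $k_p$. For $t\in C_q^B$ let $\underline t:=\diag(t_1,\dots,t_q)$.
Let $B_q$ be the ball of all $q\times q$ matrices $w$ over $\mathbb F$ with
$w^*w\le I$. We denote by $\Delta$ the product of the eigenvalues of a Hermitian
matrix, and by $\sigma_{sing}$ the ordered singular values. For $s,t\in C_q^B$,
$v\in U(q,\mathbb F)$ and $w\in B_q$, the vector
$$z(s,t,v,w):=\arcosh\sigma_{sing}\bigl(\sinh\underline t\;w\,\sinh\underline s
+\cosh\underline t\;v\,\cosh\underline s\bigr)$$
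lies in $C_q^B$. For $\phi\in C(C_q^B)$ and $\gamma>-1$ put
\begin{equation}\label{I-phi}
I_\phi(\gamma):=\int_{U(q,\mathbb F)}\int_{B_q}\phi(z(s,t,v,w))\,
\Delta(I-w^*w)^\gamma\,dw\,dv,
\end{equation}
and let $\gamma_p:=d(p-2q+1)/2-1$. R\"osler \cite{R2} proved that for $p>2q-1$,
i.e.~$\gamma_p>-1$, the measures
$(\delta_s*_p\delta_t)(\phi):=I_\phi(\gamma_p)/I_1(\gamma_p)$ define a commutative
hypergroup with identity $0$ and trivial involution, and that
\begin{equation}\label{product}
F^p_\lambda(s)F^p_\lambda(t)=\int_{C_q^B}F^p_\lambda\;d(\delta_s*_p\delta_t)
\qquad(\lambda\in\mathbb C^q).
\end{equation}

\begin{theorem}\label{hypergroup}
Let $q\ge2$, $d=1,2,4$, and let $p>2q-2$ be real. For all $s,t\in C_q^B$ there is
a unique compactly supported probability measure $\delta_s*_p\delta_t$ with
\eqref{product}. Its support does not depend on $p$. These measures turn $C_q^B$
into a commutative hypergroup with identity $0$ and trivial involution.
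\end{theorem}

Together with Section 2 we obtain:

\begin{corollary}
Let $q\ge2$ and $p>2q-2$, or let $q=1$ and $p>1$. Theorems \ref{coupling},
\ref{convex}, \ref{berry} and Corollary \ref{limits} apply to the random walk on
$(C_q^B,*_p)$ with any step law $\nu\ne\delta_0$, and each such $\nu$ is
nondegenerate.
\end{corollary}

We also note that $t-m(\delta_t)=\int y\,d\eta_t(y)$ lies in a bounded subset of
$\QQ$. Thus $0\le\sum_{j\le r}(t_j-m(\delta_t)_j)\le C$ for $r=1,\dots,q$, as
conjectured in Section 6 of \cite{V2}.

\section{A lemma from matrix analysis}

Consider the $d$-dimensional sphere
$$\mathbb S:=\Bigl\{\begin{pmatrix}\xi&\zeta\\ \bar\zeta&-\xi\end{pmatrix}:\
\xi\in\mathbb R,\ \zeta\in\mathbb F,\ \xi^2+|\zeta|^2=1\Bigr\}\subset U(2,\mathbb F)$$
with its uniform distribution $du$. Its elements are Hermitian involutions, and
orthogonal elements anticommute. On Hermitian $2\times2$ matrices, $\Delta$ is
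the quadratic form $h_{11}h_{22}-|h_{12}|^2$.

\begin{lemma}\label{sphere}
Let $L,A,B$ be $2\times2$ matrices over $\mathbb F$ with $A>0$ and $B\ge0$. Put
$$H(u):=uL+L^*u^*-A-uBu^*,\qquad f(u):=\Delta(H(u)).$$
Assume that $\Omega:=\{u\in\mathbb S:\ H(u)>0\}$ is not empty, and let
$M:=\sup_\Omega f$. Then there is a positive measure $\pi$ on $]0,M]$ with
$$\frac{\Gamma(\gamma+1+d/2)}{\Gamma(\gamma+1)}\int_\Omega f(u)^\gamma\,du
=\int_{]0,M]}\tau^\gamma\,d\pi(\tau)\qquad(\gamma>-1).$$
\end{lemma}

\begin{proof}
As $f=0$ on $\partial\Omega$, there is $u_0\in\Omega$ with $f(u_0)=M$. We use polar
coordinates $u=u_0\cos\theta+u_1\sin\theta$, where $u_1\in\mathbb S$ is orthogonal
to $u_0$ and $|\theta|<\pi$. Up to a constant, $du$ is the average over $u_1$ of
the measures $|\sin\theta|^{d-1}d\theta$. It thus suffices to treat one great
circle with this measure.

We first locate the zeros of $f$ on this circle. The matrix $J:=u_1u_0$ satisfies
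$J^*=-J$ and $J^2=-I$. With $x:=\tan(\theta/2)$, the matrix
$g:=(I+xJ)/\sqrt{1+x^2}$ is unitary, and $u=g^2u_0$. Hence
$$g^*H(u)g=gu_0Lg+(gu_0Lg)^*-g^*Ag-gu_0Bu_0g^*=\frac{H_0+xH_1+x^2H_2}{1+x^2}$$
with Hermitian matrices $H_0=H(u_0)$, $H_1$, and $H_2=J^*H(-u_0)J$. Since
$$-H(-u_0)=H(u_0)+2A+2u_0Bu_0>H(u_0)>0,$$
we have $H_2<0$ and $\Delta(H_2)>M$. So $f=\Pi(x)/(1+x^2)^2$ with a polynomial
$\Pi$ of degree four and leading coefficient $\Delta(H_2)$.

Both eigenvalues of $H_0+xH_1+x^2H_2$ are positive at $x=0$ and negative for large
$|x|$. If they vanish at the same point, the matrix vanishes and $\Pi$ has a
multiple zero there. Therefore $\Pi$ has exactly two zeros on each side of $0$,
counted with multiplicity. Let $x_-<0<x_+$ be the zeros closest to $0$. Then
$\Omega$ meets the circle exactly in $]x_-,x_+[$, since a further point of
$\Omega$ would produce further zeros. As a function of $\theta$, $f$ is a
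trigonometric polynomial of degree two with four zeros. Its derivative has at
most four zeros, so by Rolle's theorem it has exactly one zero on the arc
$]x_-,x_+[$, and this zero is simple. It is $\theta=0$. Consequently
$$M-f=\frac{x^2T(x)}{(1+x^2)^2},\qquad T(x)=t_0+t_1x-t_2x^2,\qquad
t_0>0,\quad t_2=\Delta(H_2)-M>0,$$
and $r:=x\sqrt{T(x)}/(1+x^2)$ is an analytic diffeomorphism from $]x_-,x_+[$ onto
$]-\sqrt M,\sqrt M[$ with $f=M-r^2$.

In this coordinate,
$$|\sin\theta|^{d-1}d\theta=2^d|r|^{d-1}\Phi(r)\,dr,\qquad
\Phi(r):=\Bigl(\frac xr\Bigr)^{d-1}\frac1{(1+x^2)^d}\,\frac{dx}{dr},$$
where $\Phi$ is analytic on $]-\sqrt M,\sqrt M[$. Its $j$-th Taylor coefficient at
$0$ is
$$\Phi_j=\operatorname*{Res}_{x=0}\frac{x^{d-1}\,dx}{(1+x^2)^d\,r^{d+j}}
=[x^j]\;(1+x^2)^j\,T(x)^{-(d+j)/2}.$$
For $a>0$ we have
$T^{-a}=t_0^{-a}\sum_n\frac{(a)_n}{n!}\bigl((t_2x^2-t_1x)/t_0\bigr)^n$. The
coefficients of even powers of $x$ contain only even powers of $t_1$, and so they
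are nonnegative. Thus $\Phi_{2j}\ge0$ for all $j$. A power series with
nonnegative coefficients is singular at its radius of convergence (Pringsheim).
Hence $\Phi(r)+\Phi(-r)=2\sum_j\Phi_{2j}r^{2j}$ on all of $[0,\sqrt M[$. Termwise
integration gives
$$\int_{\Omega}f^\gamma|\sin\theta|^{d-1}d\theta
=2^d\sum_{j\ge0}\Phi_{2j}\,
\frac{\Gamma(\gamma+1)\Gamma(j+d/2)}{\Gamma(\gamma+1+d/2+j)}\,M^{\gamma+d/2+j}.$$
Now multiply by $\Gamma(\gamma+1+d/2)/\Gamma(\gamma+1)$. The term $j=0$ corresponds
to a point mass at $M$. For $j\ge1$ we use
$$\frac{\Gamma(\gamma+1+d/2)}{\Gamma(\gamma+1+d/2+j)}M^{\gamma+d/2+j}
=\frac1{\Gamma(j)}\int_0^M\tau^{\gamma+d/2}(M-\tau)^{j-1}d\tau .$$
This completes the proof.
\end{proof}

\section{Proof of the product formula}

By Bernstein's theorem \cite{W}, a function on $]-1,\infty[$ is completely
monotone if and only if it equals $\int_{]0,1]}\tau^\gamma d\pi(\tau)$ for a
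positive measure $\pi$, which is then unique. Complete monotonicity can be
expressed by the signs of finite differences, so it is preserved by mixtures and
by pointwise limits. With $I_\phi$ from \eqref{I-phi}, put
$$L_\phi(\gamma):=\frac{\Gamma(\gamma+1+d/2)}{\Gamma(\gamma+1)}\,I_\phi(\gamma).$$

\begin{lemma}\label{monotone}
For $q\ge2$, all $s,t\in C_q^B$, and all continuous $\phi\ge0$, the function
$L_\phi$ is completely monotone on $]-1,\infty[$.
\end{lemma}

\begin{proof}
By continuity we may assume $s_q,t_q>0$. Fix $v$, and put
$e:=\cosh\underline t\;v\coth\underline s$. Then $z(s,t,v,w)$ is determined by the
singular values of $(\sinh\underline t\;w+e)\sinh\underline s$. Let $w',e'$ consist
of the first two rows of $w,e$, and let $w''$ consist of the other rows of $w$.
Fix $w''$ with $E:=I-w''^*w''>0$, where $E=I$ for $q=2$. Put
$$a:=\diag(\sinh t_1,\sinh t_2),\qquad N:=aw'+e',\qquad
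H_N:=a^2-(N-e')E^{-1}(N-e')^* .$$
Since $H_N=a(I_2-w'E^{-1}w'^*)a$, the matrix $w$ is an interior point of $B_q$ if
and only if $H_N>0$, and then
\begin{equation}\label{delta-split}
\Delta(I-w^*w)=\Delta(E)\,\Delta(a)^{-2}\,\Delta(H_N)\le1.
\end{equation}
The measure $dw'$ is a constant multiple of $dN$. Both $dN$ and $z(s,t,v,w)$ are
invariant under $N\mapsto uN$ for $u\in U(2,\mathbb F)$. In the integral over $N$
we may therefore replace $1_{\{H_N>0\}}\Delta(H_N)^\gamma$ by its average over the
points $uN$ with $u\in\mathbb S$. We have $H_{uN}=uL+L^*u^*-A-uBu^*$ with
$$L=NE^{-1}e'^*,\qquad B=NE^{-1}N^*\ge0,\qquad A=e'E^{-1}e'^*-a^2 .$$
Here $A\ge I_2$, because $E^{-1}\ge I$ and $ee^*\ge\cosh^2\underline t$. Lemma
\ref{sphere} and \eqref{delta-split} now exhibit $L_\phi$ as a mixture, over
$v,w'',N$, of completely monotone functions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hypergroup}]
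Fix $s,t$, and let $K$ be the compact range of $z(s,t,\cdot,\cdot)$. By Lemma
\ref{monotone} and linearity, there are signed measures $\pi_\phi$, linear in the
real function $\phi\in C(K)$, with
\begin{equation}\label{bernstein}
L_\phi(\gamma)=\int_{]0,1]}\tau^\gamma\,d\pi_\phi(\tau)\qquad(\gamma>-1).
\end{equation}
They are positive for $\phi\ge0$. Applying this to $\|\phi\|_\infty\pm\phi$ gives
$|\pi_\phi|\le\|\phi\|_\infty\pi_1$.

The parametrization of $B_q$ by $q$ Euclidean balls in Lemma 3.7 and Corollary
3.8 of \cite{R1} yields the well-known formula
$$I_1(\gamma)=\mathrm{const}\cdot\prod_{j=0}^{q-1}
\frac{\Gamma(\gamma+1+jd/2)}{\Gamma(\gamma+1+(q+j)d/2)} .$$
The factor $\Gamma(\gamma+1)$ cancels in $L_1$. So $L_1$ is holomorphic and free of
zeros on the half plane $\operatorname{Re}\gamma>-1-d/2$. By Landau's theorem
\cite{W}, the Laplace transform of a positive measure is singular at its abscissa
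of convergence. Hence \eqref{bernstein} converges absolutely on this half plane
for $\phi=1$, and then for all $\phi$.

It follows that $\phi\mapsto L_\phi(\gamma)/L_1(\gamma)$ is a locally bounded
holomorphic family of complex measures on $K$, which are probability measures for
real $\gamma$. As $\gamma_p>-1-d/2$ means $p>2q-2$, we may define
$$(\delta_s*_p\delta_t)(\phi):=L_\phi(\gamma_p)/L_1(\gamma_p)\qquad(p>2q-2).$$
For $p>2q-1$ this is R\"osler's convolution. Both sides of \eqref{product} are
holomorphic in $p$ near $]2q-2,\infty[$, and so \eqref{product} holds on the whole
interval. For $\phi\ge0$, we have $L_\phi(\gamma_p)=0$ if and only if
$\pi_\phi=0$. Thus the support does not depend on $p$.

The functions $F_\lambda^p$ include the Jacobi polynomials, which span the
$W$-invariant exponential polynomials for the weight lattice \cite{HS}. By the
Stone-Weierstrass theorem, a compactly supported measure on $C_q^B$ is determined
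by the integrals of the $F_\lambda^p$. This gives uniqueness. As the supports are
locally uniformly bounded, it also gives weak continuity in $(s,t)$,
commutativity, associativity, and $\delta_0*_p\delta_t=\delta_t$. The remaining
hypergroup axioms concern only the supports, and they hold for $p>2q-1$ by
\cite{R2}.
\end{proof}

\section{Behavior of hypergeometric functions at the identity}

We return to the setting of Section 2. Let $\ell$ be the length function on $W$,
and $w_0$ the longest element. We write $\beta(x):=\ip\beta x$; sums over $\beta$
run over $R_+$. For $\xi\in\CC$ and $v\in W$,
\begin{equation}\label{inversions}
\xi-v\xi\in\QQ,\qquad
\ip\rho{\xi-v\xi}=\sum_{\beta:\,v\beta<0}k_\beta\,\beta(\xi),
\end{equation}
and $v\beta<0$ implies $\ell(vs_\beta)<\ell(v)$. Fix $x_0\in\CC$ with
$\alpha(x_0)=1$ for all simple roots $\alpha$.

\begin{proof}[Proof of Proposition \ref{laplace}(1)]
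Let $\omega:[0,1]\to\CC$ be a piecewise linear path from $0$ to $x$ with
$\dot\omega\in\CC$. We assume that each $\beta(\omega(t))$ is either positive for
all $t>0$ or identically zero. Roots of the second kind contribute nothing to
\eqref{cherednik} along the path and are omitted. Put
$u_v(t):=G_{w_0(\rho+\lambda)}(w_0v\,\omega(t))$. As $w_0\rho=-\rho$,
Eq.~\eqref{cherednik} becomes
\begin{equation}\label{ode}
\dot u_v=\ip\lambda{v\dot\omega}\,u_v+\sum_\beta k_\beta\,\beta(\dot\omega)
\Bigl(\frac1{e^{\beta(\omega)}-1}+1_{\{v\beta<0\}}\Bigr)(u_{vs_\beta}-u_v).
\end{equation}
Moreover, $u_v(0)=1$ and $|W|^{-1}\sum_vu_v(t)=F_{\rho+\lambda}(\omega(t))$.

The coefficients of the differences in \eqref{ode} are nonnegative, and bounded
for $t\ge\epsilon>0$. Let $(V_t)_{0<t\le1}$ be the Markov chain on $W$ which runs
backwards in time from $t=1$ and jumps from $v$ to $vs_\beta$ with these rates.
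The Feynman-Kac formula for finite chains gives
$$u_v(1)=E\Bigl(\exp\Bigl(\int_\epsilon^1\ip\lambda{V_t\dot\omega(t)}\,dt\Bigr)
u_{V_\epsilon}(\epsilon)\Bigm|V_1=v\Bigr).$$
In particular, $G_\lambda>0$ for real $\lambda$, as we see by letting
$\epsilon\to0$. If $V_1$ is uniformly distributed, the same limit yields
\begin{equation}\label{defect}
F_{\rho+\lambda}(x)=E\bigl(e^{\ip\lambda{x-D}}\bigr),\qquad
D:=\int_0^1(\dot\omega(t)-V_t\dot\omega(t))\,dt\in\QQ .
\end{equation}
The law $\eta_x$ of $D$ therefore does not depend on the path, and it is weakly
continuous in $x$ by L\'evy's continuity theorem.

For $\omega(t)=tx$, the point $x-D$ lies in the convex hull of $Wx$. With positive
probability $V_t$ is the identity on $[\epsilon,1]$, and then
$|D|\le2\epsilon|x|$. So $x$ belongs to the support of $\mu_x$. Finally,
$e^{-\ip\rho z}d\mu_x(z)$ has the Laplace transform $F_\lambda(x)$ and is thus
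$W$-invariant.
\end{proof}

We call the jumps due to the two summands of the rate in \eqref{ode} \emph{slow}
and \emph{descending} respectively. The total rate
$n(t):=\sum_\beta k_\beta\beta(\dot\omega)/(e^{\beta(\omega)}-1)$ of slow jumps
does not depend on the state. If $h(\omega(t_0))\ge r\ge1$, then
\begin{equation}\label{slow}
\int_{t_0}^1n(t)\,dt\le\sum_\beta k_\beta\int_r^\infty\frac{ds}{e^s-1}\le Ce^{-r}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{laplace}(2)]
We have to bound $e^{\ip\rho x/2}F_{\rho/2}(x)$. By continuity we may take $x$ in
the open chamber. Let $\lambda=-\rho/2$ in \eqref{ode}, so that all $u_v$ are
positive. On summing \eqref{ode} over $v$, the slow terms cancel. Hence
$\frac d{dt}\sum_vu_v\ge-C|\dot\omega|\sum_vu_v$. The path with corners
$0,x,x+x_0$ now shows that $F_{\rho/2}(x)\le CF_{\rho/2}(x+x_0)$.

Next take the path with corners $0,x_0,x_0+x$, and let $\omega(t_0)=x_0$. The
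vector $\tilde u:=e^{\ip\rho\omega/2}u$ solves a linear system
$\dot{\tilde u}=A_t\tilde u$ with nonnegative off-diagonal coefficients. It arises
from \eqref{ode} on replacing $\ip\lambda{v\dot\omega}$ by
$\frac12\ip\rho{\dot\omega-v\dot\omega}$. For $g_v:=2^{\ell(v)}$ we obtain from
\eqref{inversions} that
$$(A_tg)_v\le\frac12\ip\rho{\dot\omega-v\dot\omega}g_v
-\frac12\sum_{v\beta<0}k_\beta\beta(\dot\omega)g_v+2^{\ell(w_0)}n(t)g_v
=2^{\ell(w_0)}n(t)g_v .$$
As $\tilde u(t_0)$ does not depend on $x$, the comparison principle and
\eqref{slow} give $\tilde u_v(1)\le C$. This bounds
$e^{\ip\rho{x+x_0}/2}F_{\rho/2}(x+x_0)$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{laplace}(3)]
Let $r\ge1$ and $h(x)\ge2r$, so that $x-2rx_0\in\CC$. Use the path with corners
$0,\,rx_0,\,x-rx_0,\,x$ at the times $0,\frac13,\frac23,1$. By \eqref{slow}, a slow
jump occurs in $[\frac13,1]$ with probability at most $Ce^{-r}$. Without slow
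jumps, the chain reaches the identity after at most $\ell(w_0)$ descending jumps
and stays there. Until then, its total descending rate on $[\frac23,1]$ is at
least $cr$. So, outside an event of probability at most $Ce^{-cr}$, there is no
slow jump in $[\frac13,1]$ and $V_t$ is the identity on $[\frac13,\frac23]$.

In this case the middle piece does not contribute to $D$ in \eqref{defect}. The
piece $[\frac23,1]$ is governed by the descending rates for $\dot\omega=3rx_0$,
and the piece $]0,\frac13]$ by the chain started at the identity. Neither depends
on $x$. This couples $\eta_x$ and $\eta_{x'}$ and gives
$\|\eta_x-\eta_{x'}\|\le Ce^{-cr}$ whenever $h(x),h(x')\ge2r$. The limit $\eta$
and the estimate follow.

For generic $\lambda$ in the open chamber, \eqref{c-function} yields
$\int e^{-\ip\lambda y}d\eta(y)=\cc(\rho+\lambda)$. Both sides are holomorphic on
the tube over the open chamber and continuous on its closure. So the identity
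holds for imaginary $\lambda$ as well.
\end{proof}

\section{Proof of the stochastic limit theorems}

We write $\star$ for the convolution on $\mathfrak a$, and
$\hat\mu(\lambda):=\int e^{i\ip\lambda z}d\mu(z)=\int F_{\rho+i\lambda}\,d\nu$. Let
$D_n$ be a random vector which, given $S_n$, has the law $\eta_{S_n}$. By
\eqref{walk}, $E(F_{\rho+i\lambda}(S_n))=\hat\mu(\lambda)^n$. Hence
\begin{equation}\label{intertwine}
S_n-D_n\ \text{ has the same law as }\ Z_n .
\end{equation}
We first show that the walk leaves the walls at linear speed.

\begin{lemma}\label{escape}
For each $a>0$ there are $C,c>0$ with $E(e^{-ah(S_n)})\le Ce^{-cn}$.
\end{lemma}

\begin{proof}
Let $\alpha\in R_+$ and $\kappa:=\ip\rho{\alpha^\vee}>0$. Then
$E(e^{-\kappa\ip\alpha{Y_1}})=\int F_{s_\alpha\rho}\,d\nu=1$. The support of $\mu$
contains an orbit $Wx$ with $x\notin R^\perp$. As $R$ is irreducible, this orbit
is not orthogonal to $\alpha$. So $\ip\alpha{Y_1}$ is not a.s.~constant, and
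$E(e^{-\kappa\ip\alpha{Y_1}/2})<1$. By Chernoff's bound there is $\epsilon>0$ with
$P(h(Z_n)\le2\epsilon n)\le Ce^{-cn}$. The function $h$ is Lipschitz, and $D_n$ has
uniformly exponential tails. Therefore \eqref{intertwine} gives
$P(h(S_n)\le\epsilon n)\le Ce^{-cn}$, which implies the claim.
\end{proof}

For probability measures $\sigma,\sigma'$ on $\mathfrak a$, let
$\WW(\sigma,\sigma')\le\infty$ be the infimum of $E|X-X'|$ over all couplings. By
Kantorovich duality, it equals the supremum of $|\int f\,d(\sigma-\sigma')|$ over
the bounded $1$-Lipschitz functions $f$. Moreover, optimal couplings can be chosen
measurably in a parameter. See Theorem 5.10 and Corollary 5.22 of \cite{Vil}.

\begin{lemma}\label{one-step}
$\WW(P(x,\cdot),\delta_x\star\mu)\le Ce^{-ch(x)}$ for all $x\in\CC$.
\end{lemma}

\begin{proof}
Proposition \ref{laplace} and the Cauchy-Schwarz inequality give
\begin{equation}\label{W-eta}
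\WW(\eta_x,\eta)\le\int|y|\,d|\eta_x-\eta|(y)\le Ce^{-ch(x)}.
\end{equation}
Let $X$ have the law $P(x,\cdot)$, and let $D'$ have the conditional law $\eta_X$.
By \eqref{walk}, $X-D'$ has the law $\mu_x\star\mu$. This is also the law of
$x+X''-D-D''$, where $X''\in\CC$ has the law $\nu$ and $D,D''$ have uniformly
exponential tails. Since $h(x+X'')\ge h(x)$, we get
$$P\bigl(h(X)\le h(x)/2\bigr)\le P\bigl(C|D'|\ge h(x)/4\bigr)
+P\bigl(C|D|+C|D''|\ge h(x)/4\bigr)\le Ce^{-ch(x)}.$$
Let $\check\eta$ be the image of $\eta$ under $y\mapsto-y$. Comparing both measures
with $\mu_x\star\mu$ and using \eqref{W-eta}, we obtain
\begin{equation}\label{smoothed}
\WW\bigl(P(x,\cdot)\star\check\eta,\ \delta_x\star\mu\star\check\eta\bigr)
\le E(\WW(\eta_X,\eta))+\WW(\eta_x,\eta)\le Ce^{-ch(x)}.
\end{equation}

It remains to remove $\check\eta$, whose Fourier transform is $\cc(\rho+i\lambda)$.
By \eqref{c-function} and Stirling's formula, $1/\cc(\rho+i\lambda)$ is holomorphic
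and of polynomial growth in a tube around $\mathfrak a$. So all its derivatives
grow at most polynomially on $\mathfrak a$. For $0<\epsilon\le1$ let $K_\epsilon$ be
the real Schwartz function with Fourier transform
$e^{-\epsilon^2|\lambda|^2/2}/\cc(\rho+i\lambda)$. Then
$\check\eta\star K_\epsilon=N(0,\epsilon^2I)$. Bounding the $L^1$-norm by a Sobolev
norm of the Fourier transform, we get $\|K_\epsilon\|_1\le C\epsilon^{-N}$ for some
$N$.

Let $f$ be bounded and $1$-Lipschitz, and put
$\sigma:=P(x,\cdot)-\delta_x\star\mu$. Smoothing by $N(0,\epsilon^2I)$ changes $f$
by at most $C\epsilon$, and convolution with $K_\epsilon$ multiplies Lipschitz
constants by at most $\|K_\epsilon\|_1$. Thus, by \eqref{smoothed},
$$\Bigl|\int f\,d\sigma\Bigr|\le C\epsilon+
\Bigl|\int f\,d(\sigma\star\check\eta\star K_\epsilon)\Bigr|
\le C\epsilon+C\epsilon^{-N}e^{-ch(x)} .$$
The choice $\epsilon=e^{-ch(x)/(N+1)}$ completes the proof.
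\end{proof}

\begin{proof}[Proof of Theorem \ref{coupling}]
Choose optimal couplings of $P(x,\cdot)$ and $\delta_x\star\mu$, measurably in $x$.
Given the past and $S_n=x$, draw $(S_{n+1},\,x+Y_{n+1})$ from this coupling. Then
$(S_n)$ is a Markov chain with kernel $P$. The conditional law of $Y_{n+1}$ is
always $\mu$, so the $Y_n$ are i.i.d. By Lemmas \ref{one-step} and \ref{escape},
$$E|S_{n+1}-S_n-Y_{n+1}|\le C\,E(e^{-ch(S_n)})\le Ce^{-cn}.$$
The theorem follows with $U:=\sum_{n\ge0}(S_{n+1}-S_n-Y_{n+1})$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{limits}]
As $\sup_n|S_n-Z_n|<\infty$ a.s., each assertion is equivalent to the same
assertion for $(Z_n)$. Recall that $\mu$ and $\nu$ have the same finite moments.
Part (1) is then the strong law of Kolmogorov, Marcinkiewicz and Zygmund with its
converse. Part (2) consists of the converse of the central limit theorem,
Donsker's theorem, and Strassen's law of the iterated logarithm. Part (3) is the
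strong invariance principle for i.i.d.~vectors with $r$-th moments \cite{E1},
\cite{E2}, and (4) is clear.
\end{proof}

We next use two classical facts from Sections 3, 17 and 18 of \cite{BR}. For
i.i.d.~vectors with invertible covariance and moments of order $2+\delta$,
$0<\delta\le1$, the error in the central limit theorem is $O(n^{-\delta/2})$
uniformly over convex sets. Moreover, a fixed nondegenerate normal distribution
gives mass at most $Cr$ to the $r$-neighborhood of the boundary of any convex set.

\begin{proof}[Proof of Theorem \ref{convex}]
We may assume $\partial A\ne\emptyset$. We first claim that, uniformly in $A$,
\begin{equation}\label{shell}
P(\dist(Z_n,\partial A)\le r)\le C(1+r)/\sqrt n\qquad(r\ge0).
\end{equation}
Choose a ball $B$ such that $\mu(\,\cdot\,|B)$ has invertible covariance.
Condition on the set of indices $j\le n$ with $Y_j\in B$, and on the values of all
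other $Y_j$. Except with exponentially small probability, this set has
$N\ge\mu(B)n/2$ elements. Then $Z_n$ is a translate of a sum of $N$ bounded
i.i.d.~vectors. The $r$-neighborhood of $\partial A$ is the difference of two
nested convex sets. So the two facts above give the bound $C(1+r)/\sqrt N$, and
\eqref{shell} follows.

Choose $r_0$ with $\eta_x(\{|y|\le r_0\})\ge1/2$ for all $x$. By
\eqref{intertwine},
$$P(\dist(S_n,\partial A)\le r)\le2P(\dist(Z_n,\partial A)\le r+r_0)
\le C(1+r)/\sqrt n .$$
If exactly one of $S_n$ and $S_n-D_n$ lies in $A$, then
$|D_n|\ge\dist(S_n,\partial A)$. Conditioning on $S_n$, we conclude that
$$|P(S_n\in A)-P(Z_n\in A)|\le C\,E\bigl(e^{-c\dist(S_n,\partial A)}\bigr)
\le\frac C{\sqrt n}\sum_{j\ge0}(2+j)e^{-cj}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{berry}]
Part (1) and the upper bound in (2) follow from Theorem \ref{convex} and the
classical bound for $Z_n$.

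For the lower bound, Proposition \ref{laplace}(3) and Lemma \ref{escape} give
\begin{equation}\label{char}
\cc(\rho+i\lambda)\,E(e^{i\ip\lambda{S_n}})=\hat\mu(\lambda)^n+O(e^{-cn})
\end{equation}
uniformly in $\lambda\in\mathfrak a$. The measure $\eta$ is carried by $\QQ$, and
$\eta\ne\delta_0$ because $\cc$ is not constant. Hence
$b:=\int\ip\rho y\,d\eta(y)>0$. Let $\sigma^2>0$ and $\kappa_3$ be the variance and
the third central moment of $\ip\rho{Y_1}$, and put
$T_n:=\ip\rho{S_n-n\,m(\nu)}/\sqrt n$. Taking $\lambda=t\rho/\sqrt n$ in
\eqref{char}, we obtain by Taylor's formula, uniformly for $|t|\le1$,
$$E(e^{itT_n})=e^{-\sigma^2t^2/2}\Bigl(1+\frac i{\sqrt n}
\Bigl(bt-\frac{\kappa_3t^3}6\Bigr)\Bigr)+o(n^{-1/2}).$$
As $b\ne0$, there is $g\in C_c^\infty(]-1,1[)$ with
$\int g(t)e^{-\sigma^2t^2/2}(bt-\kappa_3t^3/6)\,dt\ne0$. For the Schwartz function
$f(x):=\int g(t)e^{itx}dt$ and large $n$ it follows that
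$$\frac c{\sqrt n}\le\Bigl|E(f(T_n))-\int f\,dN(0,\sigma^2)\Bigr|\le\|f'\|_1\,d_n .$$
The last inequality holds by integration by parts, since half spaces are convex.
\end{proof}

\end{document}
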